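\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\full}{\mathrm{full}}

\title{Modular Forms from Euler Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Greer's theorem on smooth rational curves of base degree one in Weierstrass fibrations over hypersurfaces. The theorem expresses their generating series as a modular form minus a polynomial in theta series of root lattices. We read the counts from Euler numbers on covering spaces of a projective manifold. Transversality comes from free rational curves, modularity from Poisson summation, and the theta correction from homotopy invariance.
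\end{abstract}

\maketitle

\section{Introduction}

The theta series of a definite even unimodular lattice is a modular form. For an indefinite lattice the series makes no sense, but Kudla and Millson \cite{km} found a substitute: move a maximal positive subspace in a compact family, and count the lattice vectors which become orthogonal to it. If the lattice lies in the cohomology of a surface and the subspace comes from the holomorphic $2$-forms, the vectors being counted are divisor classes. Maulik and Pandharipande \cite{mp} applied this to the enumerative geometry of K3 fibrations. Greer \cite{greer} applied it to elliptic surfaces of higher geometric genus, and obtained actual counts of rational curves. This paper gives a simpler proof of his theorem.

Fix a smooth complex hypersurface $Y\subset\P^{m+1}$ of degree $d$, with $m\ge2$ and
$$k:=2m-d>0.$$
We assume that the lines on $Y$ form a family of dimension at most $k-1$. This holds for general $Y$, since the Grassmannian has dimension $2m$ and a line imposes $d+1$ conditions on $Y$. A pair $(A,B)$ in
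$$W:=H^0(Y,\O(4k))\oplus H^0(Y,\O(6k))$$
defines a Weierstrass model $\pi:X\to Y$, with equation $y^2=x^3+Ax+B$ and zero section $i:Y\to X$. As in \cite{greer}, write $H_2(X,\Z)\simeq H_2(Y,\Z)\oplus\Z f$, where $f$ is the fiber class, and let $\ell$ be the class of a line in $i(Y)$. Thus a curve has class $\ell+nf$ when its image has class $\pi_*\ell$ and its intersection number with $i(Y)$ is $n-k$. For a definite even lattice $R$, put $\theta_R=\sum_{\lambda\in R}q^{|(\lambda,\lambda)|/2}$.

\begin{thm}[Greer]\label{main}
For very general $(A,B)\in W$ and every $n\ge1$, the number $r_X(n)$ of smooth rational curves on $X$ of class $\ell+nf$ is finite. If $k\le4$, then
$$\sum_{n\ge1}r_X(n)q^n=\varphi(q)-\Theta(q),$$
where $\varphi\in\Mod(6k-2,SL_2(\Z))$, and $\Theta\in\Q[\theta_{A_1},\theta_{A_2},\theta_{A_3}]$ has degree less than $k$ when $\theta_{A_\rho}$ is given degree $\rho$.
\end{thm}

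\begin{remark}
In \cite{greer}, $Y$ is taken to be general. We use only the bound on the dimension of its family of lines, and that bound cannot simply be dropped. The Fermat quintic threefold has $k=1$ and contains a curve of lines. Over the general such line lies a rational elliptic surface with $240$ sections of class $\ell+f$.
\end{remark}

The only earlier proof that we know is Greer's. It builds a monodromy stack over the variety of lines using Artin's theory of simultaneous resolution, maps it to a period stack, and applies \cite{km} by way of intersection theory on stacks. For transversality it uses Cox's theorem on Noether--Lefschetz loci \cite{cox}, infinitesimal Torelli, and a determinantal argument showing that the moduli map is an immersion. None of these is assumed here. We keep Greer's basic plan: the curves are sections of the elliptic surfaces $S_L=\pi^{-1}(L)$ over lines $L\subset Y$, the form $\varphi$ counts all extra divisor classes on these surfaces, and $\Theta$ removes the combinations of exceptional curves. We carry it out in three steps.

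First, a Weierstrass surface with a section is a single rational curve in a smooth fourfold. An elementary parameter count shows that the general such curve is free. This gives finiteness and transversality together, and shows that sections do not occur on the singular $S_L$. The resulting codimension $k-1$ is due to Cox \cite{cox}. The facts about free curves are standard \cite[II.3]{kollar}, and related parameter counts for the $j$-map appear in \cite{kloosterman}.

Second, after passing to a level $3$ cover, the extra divisor classes are the zeros of a section of a vector bundle on a manifold. Its Euler numbers are modular by a one-page computation with the Mathai--Quillen form. This is a special case of the Kudla--Millson theorem. The idea of the computation belongs to Garc\'ia \cite{garcia} and Branchereau \cite{branchereau}; see also \cite{ggi}.

Third, we find the shape of $\Theta$ without evaluating any excess intersection. The contribution of a vanishing class does not change when the class is moved in the complexified root lattice, as long as it avoids a proper algebraic subset. This suffices except at $A_3$ singularities, which one modification of the bundle removes. Greer also computes the coefficients for $k\le3$ by Schubert calculus. That computation is not part of Theorem \ref{main}, and we do not repeat it.

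Section \ref{surfaces} contains the first step and proves finiteness for all $k$. Section \ref{vanishing} constructs the cover and computes the periods of vanishing cycles. Section \ref{modularity} proves modularity, and Section \ref{count} completes the count.

\section{Weierstrass Surfaces}\label{surfaces}

Let $V$ be the space of pairs $(A,B)$ of binary forms of degrees $4k$ and $6k$, so $\dim V=10k+2$. Each pair defines a Weierstrass surface $S\to\P^1$ with zero section $\sigma_0$. Let $V^\circ\subset V$ be the open set where $A^3$ and $B^2$ are linearly independent, that is, where the $j$-invariant is nonconstant. On the complement, either $AB=0$ or $(A,B)=(\alpha h^2,\beta h^3)$ with $\alpha,\beta$ constant. So the complement has dimension at most $6k+1$.

Let $U\subset\A^2\times\P^2$ be the universal cubic $y^2=x^3+ax+b$. It is a smooth threefold, on which $\C^\times$ acts with weights $2,3,4,6$ on $x,y,a,b$. Twisting $U\to\A^2$ by $\O(k)$ gives
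$$\U\longrightarrow\T\longrightarrow\P^1,$$
where $\T$ is the total space of $\O(4k)\oplus\O(6k)$. A section of $\U\to\P^1$ is the same as a pair $(A,B)\in V$ together with a section $\sigma$ of the corresponding surface. For $n\ge1$, let $I_n$ be the scheme of such sections with $(A,B)\in V^\circ$ and $\sigma\cdot\sigma_0=n-k$. Since $\sigma_0^2=-k$, the $I_n$ account for exactly the sections $\sigma\ne\sigma_0$. Each $I_n$ is of finite type. The fibers of $I_n\to V^\circ$ are countable by the Mordell--Weil theorem, and hence finite.

\begin{lemma}\label{dense}
Let $I$ be an irreducible component of $I_n$ with $\dim I\ge9k+3$. Then the sections in $I$ sweep out a dense subset of $\U$.
\end{lemma}

\begin{proof}
We first claim that, for a general member of $I$, each of $A$ and $B$ has a simple root which is not a root of the other. Suppose that $A$ has $s$ simple roots and that all of them are roots of $B$. Then $A$ depends on at most $1+s+2k$ parameters and $B$ on $6k+1-s$, for a total of $8k+2<\dim I$. With $A$ and $B$ exchanged, the total is $7k+2$. This proves the claim.

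Trivialize $\U$ over the affine line with coordinate $t$, and let $U'\subset U$ be the closure of $\{\sigma(0):\sigma\in I\}$. The action of $\C^\times$ and the translations of $t$ preserve $I$, since these groups are connected. Hence $U'$ is $\C^\times$-invariant, and it is also the closure of $\{\sigma(t):\sigma\in I\}$ for every $t$. We must show that $U'=U$. The variety $U'$ is irreducible and does not lie in the zero section. It dominates the $(a,b)$-plane because $A^3/B^2$ is nonconstant.

Suppose that $U'$ is a surface. Its invariant rational functions form the function field $K$ of a curve, and $K$ contains $a^3/b^2$ and $y^2/b$. A general $\sigma\in I$ maps $\P^1$ onto this curve, so $K=\C(\phi)$ by L\"uroth's theorem. Write $a^3/b^2=J(\phi)$, so that
$$A^3/B^2=J(\phi\circ\sigma).$$
If $J$ has two distinct zeros, choose $\phi$ so that they are $0$ and $\infty$. Then $\phi\circ\sigma$ has degree at most $12k$, and its zeros and poles are roots of $A$. So $A$ determines $\phi\circ\sigma$ up to a scalar and finitely many choices, and the two together determine $B^2$. This gives $\dim I\le4k+2$, which is false. In the same way, two distinct poles of $J$ would give $\dim I\le6k+2$. Therefore $J=\phi^e$ for a suitable choice of $\phi$ and some $e\ge1$. By the claim, $A^3/B^2$ has a zero of order $3$ and a pole of order $2$, so $e=1$.

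It follows that $y^2=B\cdot\eta(A^3/B^2)$ along a general $\sigma$, for some rational function $\eta$. If $\eta\ne0$, the right side has odd order at a simple root of $B$ where $A\ne0$, which is impossible. So $y=0$. Then $B=-x^3-Ax$, which forces $x$ to be a form of degree $2k$. This gives $\dim I\le6k+2$, a contradiction.
\end{proof}

\begin{prop}\label{free}
Outside a closed subset of dimension at most $9k+2$, the scheme $I_n$ is smooth of dimension $9k+3$ and parametrizes sections of smooth surfaces.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the normal bundle of a section in $\U$. It has rank $3$. It has degree $9k$, because $da\,db\,dx/y$ is a nowhere vanishing $3$-form of weight $9$ on $U$. The tangent space to $I_n$ is $H^0(\mathcal N)$, and $I_n$ is smooth wherever $H^1(\mathcal N)=0$.

Let $I$ be a component of dimension at least $9k+3$. By Lemma \ref{dense} and generic smoothness, $H^0(\mathcal N)\to\mathcal N_t$ is surjective for general $(\sigma,t)\in I\times\P^1$. As $\mathcal N$ is a sum of line bundles on $\P^1$, it is then globally generated and $H^1(\mathcal N)=0$. After replacing $I$ by a dense open subset, $I_n$ is therefore smooth of dimension $\chi(\mathcal N)=9k+3$ along $I$, and the evaluation map $I\times\P^1\to\U$ is smooth.

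The map $\U\to\T$ is smooth away from the singular points of the cubics, which have codimension $2$ in $\U$. Their preimage has codimension $2$ in $I\times\P^1$, so it disappears after shrinking $I$ again. Now $I\times\P^1\to\T$ is smooth. Hence the family of surfaces $(I\times\P^1)\times_\T\U$ is smooth over $\U$, and so is nonsingular. By generic smoothness, its general fiber over $I$ is nonsingular.
\end{proof}

Next we bound the singularities. Put $\Delta=4A^3+27B^2$. A surface in $V^\circ$ is singular over $t\in\P^1$ in exactly the following cases, and then it has one singular point over $t$ \cite{miranda}. The last column assigns a number to each case.
\begin{center}
\begin{tabular}{c|c|c|c}
Fiber & Condition at $t$ & Singularity & $c(t)$\\ \hline
$\mathrm I_{\rho+1}$ & $(A,B)\ne(0,0)$, $\ord\Delta=\rho+1\ge2$ & $A_\rho$ & $\rho$\\
III & $\ord A=1$, $\ord B\ge2$ & $A_1$ & $2$\\
IV & $\ord A\ge2$, $\ord B=2$ & $A_2$ & $3$\\
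other & $\ord A\ge2$, $\ord B\ge3$ & other & $4$
\end{tabular}
\end{center}
Let $c(S)$ be the sum of these numbers over the singular points of $S$.

\begin{lemma}\label{cost}
For $c\le k\le4$, the locus $c(S)\ge c$ has codimension at least $c$ in $V^\circ$.
\end{lemma}

\begin{proof}
For $1\le j\le4$, the condition $c(0)\ge j$ has codimension at least $j+1$ in the space of pairs $(A,B)$ modulo $t^{j+1}$. In the first row of the table this is because the curve $4a^3+27b^2=0$ is smooth away from the origin. In the other rows at least $j+1$ of the coefficients vanish.

If $c(S)\ge c$, there are distinct points $t_i$ and positive integers $c_i\le c(t_i)$ with $\sum c_i=c$. The jets at the $t_i$ can be prescribed independently, since $\sum(c_i+1)\le2k$. So the codimension is at least $\sum(c_i+1)$ for fixed $t_i$, and at least $\sum c_i$ when they move.
\end{proof}

We return to $X$. Let $F$ be the reduced variety of lines in $Y$ of class $\pi_*\ell$. An irreducible curve of class $\ell+nf$ maps isomorphically onto some $L\in F$. So the curves to be counted are the sections $\sigma$ of the surfaces $S_L$ with $\sigma\cdot\sigma_0=n-k$. Let $F^\circ\subset F$ be the open set where $F$ is smooth of dimension $k-1$ and $S_L$ is smooth.

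\begin{prop}\label{general}
For very general $X$, the following hold.
\begin{enumerate}
\item[(a)] For each $n\ge1$ there are finitely many pairs $(L,\sigma)$ with $\sigma\cdot\sigma_0=n-k$. Each has $L\in F^\circ$, and has no nonzero first-order deformation with $L$ moving in $F$.
\item[(b)] If $k\le4$, then $c(S_L)\le k-1$ for all $L\in F$, with equality for only finitely many $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Restriction of forms from $Y$ to a line is surjective. So $F$ is covered by finitely many open sets $F'$ on which we can choose coordinates on the lines and identify $F'\times W$ with $F'\times V\times\A^e$, in such a way that the projection to $V$ is restriction. For any scheme $T$ of finite type over $V$, we get $(F'\times W)\times_VT\simeq F'\times T\times\A^e$. This has dimension at most
$$\dim W+\dim T-(9k+3).$$
In particular it does not dominate $W$ if $\dim T\le9k+2$. This excludes $V\setminus V^\circ$ and the closed subsets in Proposition \ref{free}. Together with Lemma \ref{cost} for $c=k$ and $c=k-1$, the bound also gives (b).

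Now let $T$ be the remaining open part of $I_n$. The points where $F'$ is not smooth of dimension $k-1$ form a set of dimension less than $k-1$, so they are excluded in the same way. What remains of $F'\times T\times\A^e$ is smooth of dimension $\dim W$. Its general fiber over $W$ is therefore finite and reduced. Imposing these conditions for all $n$ gives (a).
\end{proof}

This proves the finiteness in Theorem \ref{main}. From now on, $X$ is as in Proposition \ref{general}, $k\le4$, and $g:=k-1$. By (b), the singularities of each $S_L$ are of type $A_\rho$ with $\sum\rho\le g$. If $S_L$ has a fiber of type IV or an $A_3$ point, then $k=4$ and $S_L$ has just one singular point.

\section{Vanishing Cycles}\label{vanishing}

We recall some standard facts about the minimal resolution $\widetilde S$ of $S=S_L$; see \cite{miranda}. It has $\chi(\O)=k$, $b_2=12k-2$, and canonical class $(k-2)f$, and each section has square $-k$. Its holomorphic $2$-forms are $h(t)\omega_0$, where $\omega_0=dt\,dx/y$ and $\deg h<g$. The lattice $\langle\sigma_0,f\rangle$ is unimodular and contains the canonical class. Hence
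$$\Lambda(S):=\langle\sigma_0,f\rangle^\perp\subset H^2(\widetilde S,\Z)$$
is even and unimodular, of signature $(2g,10k-2)$. Let $R(S)\subset\Lambda(S)$ be spanned by the exceptional curves. The Shioda--Tate theorem \cite[Theorem 1.3]{shioda} identifies the group of sections with
\begin{equation}\label{st}
(\Lambda(S)\cap H^{1,1})/R(S).
\end{equation}
For smooth $S$, a section with $\sigma\cdot\sigma_0=n-k$ corresponds to $\lambda=\sigma-\sigma_0-nf$, and $(\lambda,\lambda)=-2n$.

Near an $A_\rho$ point, write the family as $y^2=\psi(x,t)$. Choose affine coordinates $(z,w)$ on the $(x,t)$-plane, centered at the point, with $\psi_{ww}\ne0$. Up to translation, we take $(z,w)=(t,x)$ in type $\mathrm I_{\rho+1}$ and $(z,w)=(x,t)$ in type IV. The Morse lemma with parameters and Weierstrass preparation put the family in the form
$$uv=Q(z)=\prod_{i=0}^\rho(z-z_i)$$
without changing $z$. The coefficients of $Q$ are holomorphic on the base. In a nearby smooth surface, the circles $|u|=|v|$ over an arc from $z_j$ to $z_i$ sweep out a sphere, whose class we call $e_i-e_j$. These classes span the vanishing lattice
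$$\Big\{\lambda\in\Z^{\rho+1}:\sum\lambda_i=0\Big\},\qquad(\lambda,\lambda)=-\sum\lambda_i^2,$$
on which local monodromy acts by permuting the $z_i$. We use the following classical fact \cite{atiyah,brieskorn}. If the $z_i$ are holomorphic functions on the base, the family has a simultaneous minimal resolution. In each fiber, the exceptional curves span the same lattice as the classes $e_i-e_j$ with $z_i=z_j$.

Let $M^\circ\to F^\circ$ be the finite \'etale cover parametrizing bases of $\Lambda(S_L)/3\Lambda(S_L)$, and let $N$ be its degree. Let $M$ be any smooth projective compactification of $M^\circ$ on which the map to $F$ extends. It may be disconnected. The preimage of $F^\circ$ in $M$ is $M^\circ$, since $M^\circ\to F^\circ$ is proper.

\begin{prop}\label{extend}
The lattices $\Lambda(S_L)$ extend to a local system $\Lambda$ on $M$, and the spaces $H^{2,0}$ extend to a holomorphic subbundle of $\Lambda\otimes\O_M$. At a point $p$ over $L\in F$, they give the Hodge structure on $\Lambda(S_L)$. The sublattice $R_p$ corresponding to $R(S_L)$ is the sum of the vanishing lattices of the singular points.
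\end{prop}

\begin{proof}
Take a small ball around $p$. A loop in its intersection with $M^\circ$ sends $\alpha=e_i-e_j$ to a class $\beta$ of the same form, with $\alpha-\beta\in3\Lambda$. The square of $\alpha-\beta$ is divisible by $9$ and lies between $-8$ and $0$, so $\alpha=\beta$. Hence the $z_i$ are single-valued. Being bounded, they are holomorphic on the ball. A simultaneous resolution over the ball gives the required extensions. They are determined by their restrictions to $M^\circ$, so they glue.
\end{proof}

For $p'$ near $p$, the lattice $R_{p'}$ is thus a \emph{root sublattice} of $R_p$, meaning one generated by vectors of square $-2$. Let $E$ be the dual of $H^{2,0}$, a bundle of rank $g=\dim M$. A local section $\lambda$ of $\Lambda\otimes\C$ gives a holomorphic section $s_\lambda=(\lambda,\cdot\,)$ of $E$. We now find its zeros when $\lambda$ is a vanishing class.

Write a $2$-form near an $A_\rho$ point as $\omega=\sum c_{ij}(z)u^iv^j\,\frac{du}u\,dz$. Integrating first over the circles and then along the arc gives
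\begin{equation}\label{period}
(\lambda,\omega)=\sum_i\lambda_iH_\omega(z_i),\qquad\text{where}\quad H_\omega'(z)=\oint\frac{\omega}{dz}=2\pi i\sum_jc_{jj}(z)Q(z)^j.
\end{equation}
Let $\overline H_\omega\in\langle z,\dots,z^\rho\rangle$ be the remainder of $H_\omega$ on division by $Q$, with its constant term dropped. It varies holomorphically with the surface, and it may replace $H_\omega$ in the formula for $(\lambda,\omega)$.

\begin{prop}\label{zeros}
Let $\lambda\in R_p\otimes\C$ with $(\lambda,\lambda)\ne0$. For all $(p',\lambda')$ near $(p,\lambda)$ in $M\times(R_p\otimes\C)$,
$$s_{\lambda'}(p')=0\iff\lambda'\in R_{p'}\otimes\C.$$
\end{prop}

\begin{proof}
The right side says that, at each singular point, the $\lambda_i'$ sum to zero over every group of equal $z_i(p')$. By the Vandermonde determinant, this means that $\sum_i\lambda'_iz_i^j=0$ for $1\le j\le\rho$. So the right side implies the left. The converse holds at every $p'$ where the map
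\begin{equation}\label{remainder}
H^{2,0}\longrightarrow\bigoplus\langle z,\dots,z^\rho\rangle,\qquad\omega\longmapsto(\overline H_\omega)
\end{equation}
is surjective. The sum is over the singular points of the surface at $p$, and we choose $t$ so that none of them lies over $t=\infty$.

Suppose that there is no fiber of type IV. At $p$ we have $Q=z^{\rho+1}$, so \eqref{remainder} records $H'_\omega$ modulo $z^\rho$. Also $H'_{\omega_0}(0)\ne0$. In type $\mathrm I_{\rho+1}$ we have $H'_{h\omega_0}=hH'_{\omega_0}$. In type III we have $\rho=1$, and the same identity holds at $z=0$. A polynomial $h$ of degree less than $g$ can meet any $\sum\rho\le g$ Hermite interpolation conditions. Hence \eqref{remainder} is surjective at $p$, and so also near $p$.

Now suppose that there is a fiber of type IV, so that $g=3$. If the proposition fails, there is a sequence $(p',\lambda')\to(p,\lambda)$ with $s_{\lambda'}(p')=0$ and $\lambda'\notin R_{p'}\otimes\C$. After a convergent sequence of affine changes of $t$, the surfaces have
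$$A=a_0+a_1t+O(t^2),\qquad B=b_0+t^2+O(t^3),$$
and $\eps:=|a_1|+|a_0|^{1/4}+|b_0|^{1/6}$ tends to $0$. We have $\eps\ne0$, since otherwise $R_{p'}=R_p$. Substitute $(\eps^2x,\eps^3y,\eps^3t)$ for $(x,y,t)$ and divide by $\eps^6$. This only rescales the $z_i$ and the forms $t^j\omega_0$. Along a subsequence, the equations converge to
$$y^2=(t-cx)^2+Q_\infty(x),\qquad Q_\infty=x^3-c^2x^2+\alpha x+\beta,$$
with $(c,\alpha,\beta)\ne(0,0,0)$. The $z_i$ are the zeros of the critical value of $\psi(x,\cdot\,)$, so after rescaling they converge to the roots of $Q_\infty$. Up to a common constant, $H'_{t^j\omega_0}$ is $\frac1{2\pi i}\oint t^j\,dt/y$, taken around the two branch points. For $j=0,1,2$, these functions converge locally uniformly to
$$1,\qquad cx,\qquad c^2x^2-\tfrac12Q_\infty.$$

If $c\ne0$, the primitives of the first two span $\langle x,x^2\rangle$. If $c=0$ and $\alpha\ne0$, the remainders of the primitives of the first and third do, because $\int Q_\infty\,dx\equiv\frac14(\alpha x^2+3\beta x)$ modulo $Q_\infty$. In both cases \eqref{remainder} is eventually surjective at $p'$, a contradiction. So $Q_\infty=x^3+\beta$ with $\beta\ne0$. The limit of the equation $(\lambda',\omega_0)=0$ is $\sum\lambda_iz_i=0$, where the $z_i$ are now the cube roots of $-\beta$. Together with $\sum\lambda_i=0$, this makes $\lambda$ proportional to $(z_0,z_1,z_2)$. Then $(\lambda,\lambda)=0$, contrary to the hypothesis.
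\end{proof}

\section{Modularity of Euler Numbers}\label{modularity}

Let $s$ be a section of an oriented real bundle of rank $2g$ on an oriented $2g$-manifold. Let $Z$ be a compact open subset of its zero set. The \emph{Euler number} $e(s,Z)$ is the signed number of zeros near $Z$ of a small transverse perturbation of $s$. It is additive in $Z$. It is unchanged by a homotopy which has no zeros on the boundary of a fixed compact neighborhood. A nondegenerate zero of a holomorphic section has Euler number $1$.

In this section, $M$ may be any closed oriented $2g$-manifold and $\Lambda$ any local system of even unimodular lattices of signature $(2g,l)$. Let $E\subset\Lambda\otimes\R$ be an oriented positive definite subbundle of rank $2g$, and let $s_\lambda$ be the orthogonal projection of $\lambda$ to $E$. In orthonormal frames of $E$ and $E^\perp$, write $\lambda=(v,w)$, so that $(\lambda,\lambda)=|v|^2-|w|^2$. The pairs $(p,\lambda)$ with $\lambda$ integral and $(\lambda,\lambda)=-2n$ form a covering space $M_n\to M$. On it the $s_\lambda$ define a single section $s$ of the pullback of $E$. Since $|w|^2=|v|^2+2n$, the function $|s|$ is proper on $M_n$. So the zero set of $s$ is compact, and it is empty for $n<0$. Let $\nu_n$ be its Euler number.

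\begin{thm}[Kudla--Millson]\label{modular}
The series $\sum_{n\ge0}\nu_nq^n$ is a modular form of weight $g+l/2$ for $SL_2(\Z)$.
\end{thm}

The proof compares two formulas. Let $q=e^{2\pi i\tau}$, and in this section write $y=\operatorname{Im}\tau$. Let $\nabla$ be a metric connection on $E$, with curvature matrix $\Omega$ in an oriented orthonormal frame. By \cite[\S4]{mq}, the expression
\begin{equation}\label{thom}
\Phi_y=(2y)^ge^{-2\pi y|v|^2}\sum_I\operatorname{sgn}(I,I')\,\Pf\Big(\frac{\Omega_I}{4\pi y}\Big)\wedge(\nabla v)^{I'}
\end{equation}
defines a closed $2g$-form on the total space of $E$, with integral $1$ on each fiber. Here $I$ runs over the even subsets of $\{1,\dots,2g\}$, and $I'$ is the complement.

Next, let $P(w)$ be a homogeneous polynomial of degree $j$, and let $\Delta_w=\sum\partial^2/\partial w_\mu^2$. Poisson summation \cite[Theorem 4.1]{borcherds} shows that the sum over one even unimodular lattice
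\begin{equation}\label{siegel}
\sum_\lambda\big(e^{-\Delta_w/8\pi y}P\big)(w)\;e^{\pi i(\tau|w|^2-\bar\tau|v|^2)}
\end{equation}
transforms under $SL_2(\Z)$ with the factor $(c\tau+d)^{l/2+j}(c\bar\tau+d)^g$.

\begin{proof}[Proof of Theorem \ref{modular}]
Take $\nabla$ to be the projection of the flat connection. The off-diagonal blocks of the flat connection are a matrix of $1$-forms $\beta=(\beta_{i\mu})$ and its transpose. Flatness gives
$$\nabla s_\lambda=-\beta w,\qquad\Omega_{ij}=-\sum_\mu\beta_{i\mu}\wedge\beta_{j\mu}.$$
Put $P(w)=(\beta w)_1\wedge\dots\wedge(\beta w)_{2g}$, a polynomial of degree $2g$ with values in top forms. The operator $e^{-\Delta_w/8\pi y}$ acts on this product by contracting disjoint pairs of factors in all possible ways, and the pair $i<j$ contracts to $\Omega_{ij}/4\pi y$. The result is the sum over $I$ in \eqref{thom}. Therefore
$$q^{-(\lambda,\lambda)/2}\,s_\lambda^*\Phi_y=(2y)^g\big(e^{-\Delta_w/8\pi y}P\big)(w)\;e^{\pi i(\tau|w|^2-\bar\tau|v|^2)}.$$
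Sum over $\lambda$ and integrate over $M$; the convergence is absolute. The factor $y^g$ transforms by $|c\tau+d|^{-2g}$. So by \eqref{siegel}, the function
$$\sum_{n\in\Z}q^n\int_{M_n}s^*\Phi_y$$
transforms with the factor $(c\tau+d)^{g+l/2}$.

It remains to show that the integral over $M_n$ is $\nu_n$. Integrating $\Phi_y$ radially inward from infinity gives a primitive away from the zero section. Cutting it off near the zero section, we get $\Phi_y=\Phi+d\gamma$. Here $\Phi$ is a Thom form with compact support, and $\gamma$ and its derivatives have Gaussian decay in $v$. Since $|w|^2=|v|^2+2n$, the sum of $s_\lambda^*\gamma$ over vectors of square $-2n$ converges, with its derivatives, to a form on $M$. So $d\gamma$ contributes nothing, by Stokes' theorem. Finally $\int_{M_n}s^*\Phi=\nu_n$, because $|s|$ is proper. Our function is thus $\sum_{n\ge0}\nu_nq^n$, which is holomorphic on the upper half plane and at the cusp.
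\end{proof}

\section{Counting Curves}\label{count}

We apply Theorem \ref{modular} to the data of Section \ref{vanishing}. The intersection pairing identifies $E$ with the positive definite bundle $(H^{2,0}\oplus H^{0,2})_\R$, which we orient by the complex structure of $E$. The two meanings of $s_\lambda$ then agree. Since $g+l/2=6k-2$, we obtain
$$\varphi:=\frac1N\sum_{n\ge0}\nu_nq^n\in\Mod(6k-2,SL_2(\Z)).$$

The zeros of $s$ are the integral classes of type $(1,1)$. Among them are the points of
$$Z_n:=\{(p,\lambda)\in M_n:\lambda\in R_p\}.$$
This set is closed, because $R_{p'}\subset R_p$ for $p'$ near $p$, and so it is compact. By \eqref{st} and Proposition \ref{general}(a), all other zeros lie over $F^\circ$ and come from nonzero sections. There are $Nr_X(n)$ of them for $n\ge1$, and none for $n=0$.

\begin{lemma}\label{simple}
Every zero of $s$ outside $Z_n$ is nondegenerate.
\end{lemma}

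\begin{proof}
Let the zero be $\lambda=\sigma-\sigma_0-nf$ on $S=S_L$. The map $M_n\to F$ is a local isomorphism there. A vector $\xi\in T_LF$ gives a first-order deformation $S_\xi$. Up to sign, $ds_\lambda(\xi)\in H^2(S,\O)$ is the product of $\lambda$ with the Kodaira--Spencer class \cite[\S5.3]{voisin}. This product is the obstruction to extending the line bundle of class $\lambda$ to $S_\xi$ \cite[Theorem 3.3.11]{sernesi}.

Suppose that it vanishes. Since $\sigma_0$ and $f$ extend, so does $\O(\sigma)$. This bundle has $\chi=1$ by Riemann--Roch, $h^0=1$ because $\sigma^2<0$, and $h^2=0$ because $(K_S-\sigma)\cdot f<0$. So $h^1=0$, and the equation of $\sigma$ extends to $S_\xi$. By Proposition \ref{general}(a), $\xi=0$.
\end{proof}

We have now shown that
\begin{equation}\label{difference}
\sum_{n\ge1}r_X(n)q^n=\varphi-\Theta,\qquad\Theta:=\frac1N\sum_{n\ge0}e(s,Z_n)q^n.
\end{equation}

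\begin{lemma}\label{homotopy}
Suppose that no $R_p$ is of type $A_3$. Then $\Theta$ is a rational linear combination of the series $\theta_R$, where $R$ runs over sums of copies of $A_1$ and $A_2$ of rank at most $g$, including $R=0$.
\end{lemma}

\begin{proof}
We take these lattices $R$ to be negative definite. The root sublattices of $A_2$ are $0$, three lines, and $A_2$ itself. It follows that the root sublattices of any such $R$ are primitive and closed under intersection. Call $\lambda\in R\otimes\C$ \emph{full} if it is not in the span of a proper root sublattice. Then each vector of $R$ is full in exactly one root sublattice $R'$. Writing $\theta^{\full}$ for the sum over full lattice vectors, we have $\theta_R=\sum_{R'}\theta^{\full}_{R'}$. By induction on the rank, $\theta_R^{\full}$ is an integral combination of the $\theta_{R'}$.

Let $M_R\to M$ be the covering space of pairs $(p,\iota)$, where $\iota$ is an isometric embedding of $R$ in the fiber of $\Lambda$ at $p$. Let $Z_R\subset M_R$ be the subset where $\iota(R)\subset R_p$. It is compact, since each $R_p$ has finitely many roots and contains the nearby $R_{p'}$. Every $\lambda\in R\otimes\C$ defines a section $s_{\iota\lambda}$ of $E$ on $M_R$.

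Suppose that $R\ne0$, that $\lambda$ is full, and that $(\lambda,\lambda)\ne0$. At points $(p',\iota)$ near $Z_R$, Proposition \ref{zeros} gives
$$s_{\iota\lambda}(p')=0\iff\iota\lambda\in(\iota(R)\cap R_{p'})\otimes\C\iff\iota(R)\subset R_{p'}.$$
So the zero set near $Z_R$ is exactly $Z_R$. By compactness, one neighborhood of $Z_R$ works for all nearby $\lambda$. Hence $e(s_{\iota\lambda},Z_R)$ is locally constant in $\lambda$. The allowed $\lambda$ form a Zariski open subset of $R\otimes\C$, which is connected. So this Euler number is a constant $e_R$. For $R=0$, put $e_R=\int_Mc_g(E)$.

Let $R^{\full}_n$ be the set of full vectors of square $-2n$ in $R$. The finite group $O(R)$ acts freely on $M_R$, and
$$\coprod_R\,(M_R\times R_n^{\full})/O(R)\longrightarrow M_n,\qquad(p,\iota,\lambda)\longmapsto(p,\iota\lambda)$$
is a local isomorphism. It maps the compact set $\coprod_R(Z_R\times R_n^{\full})/O(R)$ bijectively onto $Z_n$, so it identifies neighborhoods of these two sets. Therefore
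\[N\Theta=\sum_R\frac{e_R}{|O(R)|}\,\theta_R^{\full}.\qedhere\]
\end{proof}

This proof used the sections $s_\lambda$ only for $\lambda\in R_p\otimes\C$, and only near $p$. Apart from the types of the $R_p$, it needed two facts: that nearby $R_{p'}$ are root sublattices of $R_p$, and Proposition \ref{zeros}. We may therefore apply it to a modified bundle.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\theta_{R\oplus R'}=\theta_R\theta_{R'}$, the theorem follows from \eqref{difference} and Lemma \ref{homotopy} unless some $S_L$ has an $A_3$ point. In that case $k=4$, and there are finitely many such $L$. Let $D\subset M$ be their preimage.

Near each such $L$, translate $z$ so that $\sum z_i=0$. The map \eqref{remainder} is a surjection between bundles of rank $3$, so it trivializes $E$ near $D$. In this trivialization, a vanishing class has
$$s_\lambda=\Big(\sum\lambda_iz_i,\ \sum\lambda_iz_i^2,\ \sum\lambda_iz_i^3\Big).$$
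The ideal $(z_0,\dots,z_3)$ has zero set $D$, which is disjoint from $M^\circ$. So we may choose the compactification $M$ to make this ideal locally principal. Let $\eps$ be a local generator, and write $z_i=\eps\zeta_i$. Let $E'\subset E$ be the locally free subsheaf equal to $\eps\O\oplus\eps^2\O\oplus\eps^3\O$ near $D$ and to $E$ elsewhere. As a section of $E'$,
$$s_\lambda=\Big(\sum\lambda_i\zeta_i,\ \sum\lambda_i\zeta_i^2,\ \sum\lambda_i\zeta_i^3\Big).$$
It vanishes at $p$ exactly when $\lambda\in R'_p\otimes\C$, where $R'_p$ is spanned by the $e_i-e_j$ with $\zeta_i(p)=\zeta_j(p)$. Off $D$ we set $R_p'=R_p$, which agrees with this description. The $\zeta_i$ sum to zero and have no common zero, so they are never all equal. Hence no $R'_p$ is of type $A_3$. Lemma \ref{homotopy} therefore applies to the series $\Theta'$ defined by $E'$ and the $R'_p$.

To compare $\Theta$ with $\Theta'$, fix $n$. The part of $Z_n$ over $D$ is a covering of $D$, open and closed in $M_n|_D$. Its degree is the coefficient $d_n$ of $q^n$ in $\theta_{A_3}$. Choose a compact neighborhood $C$ of $Z_n$ with smooth boundary, containing no other zeros of $s$ and no other points over $D$. On $C$, $s$ is a section of both $E$ and $E'$. Give the two bundles Hermitian metrics and connections which agree outside a neighborhood of $D$. Take that neighborhood so small that $C$ is a $d_n$-sheeted covering over it.

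By the Gauss--Bonnet--Chern formula, the Euler number of $s$ on $C$ is the integral of the top Chern form plus a term depending only on the data along $\partial C$. The boundary terms for $E$ and $E'$ are equal. So the two Euler numbers differ by $d_n\kappa$, where
$$\kappa=\int_M\big(c_3(E)-c_3(E')\big)\in\Z.$$
Thus $\Theta=\Theta'+\frac\kappa N\theta_{A_3}$, which has weighted degree at most $3$.
\end{proof}

We close with two comparisons with the formulas of \cite{greer}.

\begin{ex}
Let $k=2$, and let $\delta$ be the Pl\"ucker degree of the curve $F$. The bundle $H^{2,0}$ is pulled back from the Pl\"ucker line bundle, so $\varphi$ has constant term $-\delta$. It has weight $10$, so $\varphi=-\delta E_4E_6$. Since $r_X(1)=0$, the series $\Theta$ agrees with $\varphi$ through order $q$. Hence
$$\sum_{n\ge1}r_X(n)q^n=\delta\,(133-132\,\theta_{A_1}-E_4E_6).$$
For one ruling of a quadric surface $\delta=2$, and this is the formula in \cite[\S7]{greer}.
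\end{ex}

\begin{ex}
Let $k=3$, and suppose that $F$ is a miniversal base for an $A_2$ point of $S_L$. Near $L$, it is the quotient of the plane $z_0+z_1+z_2=0$ by the symmetric group of order $6$. For full $\lambda$, the section $(\sum\lambda_iz_i,\sum\lambda_iz_i^2)$ has an isolated zero of multiplicity $2$ on this plane. So $L$ contributes $1/3$ to the coefficient of $\theta_{A_2}$ in $\Theta$. The explicit formula in \S7 of the arXiv version of \cite{greer} has $1/6$ in this place. The statement of Theorem \ref{main} is unaffected.
\end{ex}

\end{document}
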